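\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Admissible sets and disconnected moduli spaces of $G$-constellations
in dimensions three and four}
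\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E16, 14D20, 05E40}
\keywords{McKay quiver, $G$-constellations, binomial ideals, admissible sets.}

\begin{document}

\begin{abstract}
The moduli spaces $\cM_\theta$ of stable $G$-constellations are connected for
small finite subgroups of $\GL_2(\C)$ and for finite subgroups of $\SL_3(\C)$.
We prove that both statements fail in the next dimension, and that they fail for
almost all abelian groups. If a finite abelian group $G\subset\GL_3(\C)$ has no
short invariant Laurent monomial, then for some generic $\theta$ the space
$\cM_\theta$ has as many isolated reduced points as we like. For the
corresponding subgroups of $\SL_4(\C)$ we obtain as many connected components
isomorphic to $\PP^1$ as we like. The components are described by admissible sets,
a notion from the primary decomposition of polyomino ideals.
\end{abstract}

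\maketitle

\section{Introduction}

\noindent For a finite group $G\subset\GL_n(\C)$, a $G$-constellation is a
$G$-equivariant $\C[x_1,\dots,x_n]$-module which is isomorphic, as a
representation, to the regular representation of $G$. Following King~\cite{King},
Craw and Ishii~\cite{CI} attached to every generic stability parameter $\theta$ a
fine moduli space $\cM_\theta$ of $\theta$-stable $G$-constellations. One choice
of $\theta$ gives the $G$-Hilbert scheme. These spaces are the standard
candidates for resolving $\C^n/G$, and two cases are well understood. If
$G\subset\GL_2(\C)$ is small, that is, has no pseudo-reflections, then every
$\cM_\theta$ is a resolution of $\C^2/G$~\cite{Ishii}. If $G\subset\SL_3(\C)$,
then every $\cM_\theta$ is a crepant resolution of $\C^3/G$~\cite{BKR,CI}. In
both cases $\cM_\theta$ is connected.

Bridgeland, King and Reid~\cite[Section~1]{BKR} pointed out that, outside the
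range of their theorem, neither the irreducibility nor the connectedness of the
$G$-Hilbert scheme was known. The same two questions arise for every
$\cM_\theta$, and the first cases to decide are $\GL_3$ and $\SL_4$. Craw,
Maclagan and Thomas~\cite{CMT1,CMT2} described the main component for abelian $G$
and showed that irreducibility fails in $\GL_3$. Concerning connectedness, the
closest results are about other parameter spaces: Santos~\cite{Santos}
constructed a disconnected toric Hilbert scheme in $26$ variables, and
Cid-Ruiz~\cite{CR} found disconnected multigraded Hilbert schemes on
$\PP^2\times\PP^1$. We have not found a disconnected $\cM_\theta$ in the
literature.

In this paper we decide in which dimensions the spaces $\cM_\theta$ are always
connected. We give a group of order $24$ in $\GL_3(\C)$ for which some
$\cM_\theta$ has an isolated reduced point, and a group of order $40$ in
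$\SL_4(\C)$ for which some $\cM_\theta$ has a connected component isomorphic to
$\PP^1$ (Theorem~\ref{thm:examples}). The isolated quotient singularity
$\frac1{78}(1,35,55)$ is a cyclic example (Example~\ref{ex:78}). By the results
above, these dimensions are optimal. Our main result (Theorem~\ref{thm:main})
says that this behaviour is the rule. Given $\nu$, \emph{every} finite abelian
subgroup of $\GL_3(\C)$ without short invariant Laurent monomials has a moduli
space with at least $\nu$ isolated points, and similar statements hold in $\SL_4$
and in $\GL_n$ for all $n\ge3$. For instance, this applies to all but $O(r)$ of
the $r^2$ groups $\frac1r(1,a,b)$. The parameter $\theta$ depends on $G$, and we
make no claim about the particular parameter that defines the $G$-Hilbert scheme.

We adapt a definition from the work of Cisto, Navarra and Veer~\cite{CNV} on polyomino
ideals. They index the minimal primes of an ideal of inner $2$-minors by
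\emph{admissible sets} of variables, a notion going back to Herzog and
Hibi~\cite{HH}. For closed paths they locate the second minimal prime by means of
the zig-zag relation $x_vf_{\mathcal W}\in I$ of~\cite{MRR}: wherever the
binomial $f_{\mathcal W}$ does not vanish, a whole closed chain of variables
does. For abelian $G$ the equations of $\cM_\theta$ are also $2$-minors, one for
each unit square of a periodic grid. We find an admissible set whose zig-zag
binomials vanish nowhere on the corresponding stratum, so that the stratum meets
no other component. To pass from two examples to almost all groups we use
round-down functions, which K\k{e}dzierski~\cite{Ked} and Jung~\cite{Jung1,Jung2}
used to lift torus-invariant constellations and stability parameters along star
subdivisions. We need a version for entire moduli spaces, which we prove.

Section~\ref{sec:prelim} fixes the notation for the McKay quiver and its moduli.
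In Section~\ref{sec:adm} we construct the admissible sets and the two basic
examples. In Section~\ref{sec:general} we show that any given moduli space is an
open subscheme of a moduli space of each group without short invariants, and we
deduce the main theorem. Section~\ref{sec:questions} collects some questions.

\section{Lattices, quivers and constellations}\label{sec:prelim}

\noindent Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let
$\one=(1,\dots,1)$. By a \emph{lattice} $L\subset\Z^n$ we mean a subgroup of
finite index, and $\lambda(L)$ is the least Euclidean length of a non-zero vector
of $L$. Let $G_L$ be the group of diagonal matrices that fix the Laurent monomial
$x^l$ for all $l\in L$. Every finite abelian subgroup of $\GL_n(\C)$ is conjugate
to some $G_L$. We put
\[
L^+=(L\times0)+\Z\one\subset\Z^{n+1},\qquad\text{so that}\qquad
G_{L^+}=\{\diag(g,\det g^{-1}):g\in G_L\}.
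\]
Every finite diagonal subgroup of $\SL_{n+1}(\C)$ has this form.

The \emph{McKay quiver} of $L$ has vertex set $A=\Z^n/L$. For $u\in A$ and
$1\le i\le n$ it has an arrow $u\to u+e_i$, of \emph{direction} $i$, to which we
attach a variable $t_{u,i}$. We identify arrows with their variables. The ideal
$I_L\subset\C[t_{u,i}]$ is generated by the binomials
\[
t_{u,i}\,t_{u+e_i,j}-t_{u,j}\,t_{u+e_j,i}\qquad(u\in A,\ i\neq j).
\]
We call them \emph{squares}, and we call their two monomials \emph{sides}. Let
$Z_L$ be the affine scheme defined by $I_L$. The torus $T_L=(\C^*)^A/\C^*$ acts
on it by $t_{u,i}\mapsto\tau(u+e_i)\tau(u)^{-1}t_{u,i}$, and the orbits are the
isomorphism classes of $G_L$-constellations.

A \emph{parameter} is a function $\theta\colon A\to\Q$ with sum zero, and we
write $\theta(U)=\sum_{u\in U}\theta(u)$. We call $\theta$ \emph{generic} if
$\theta(U)\ne0$ whenever $\emptyset\ne U\subsetneq A$. A set $U\subset A$ is
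\emph{closed} for a point $z\in Z_L$ if no arrow that is non-zero at $z$ leaves
$U$. The point $z$ is \emph{$\theta$-stable} if $\theta(U)>0$ for all its
non-empty proper closed sets.

We use the following standard facts (see \cite{King,CMT1} and
\cite[Section~2]{CMT2}). For generic $\theta$, the stable points form an open
subscheme of $Z_L$, which is a principal $T_L$-bundle over the quasi-projective
scheme $\cM_\theta(L)$. This is the moduli space of $\theta$-stable
$G_L$-constellations. It has an irreducible component which is projective and
birational over $\C^n/G_L$. That component is not a projective scheme, so
\emph{if $\cM_\theta(L)$ has a projective connected component, then it is
disconnected}. Moreover, any connected projective open subscheme of
$\cM_\theta(L)$ is a connected component.

For an arrow $\alpha$, let $\partial\alpha$ be the indicator function of its head
minus that of its tail.

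\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item For every parameter $\theta$ there is a generic $\tilde\theta$ such that
all $\theta$-stable points are $\tilde\theta$-stable.
\item Let $\mathcal T$ be a set of arrows forming a spanning tree of the
underlying graph, and let $\theta=\sum_{\alpha\in\mathcal T}m_\alpha\partial\alpha$
with all $m_\alpha>0$. Then every point at which all arrows of $\mathcal T$ are
non-zero is $\theta$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are finitely many strict inequalities $\theta(U)>0$, and a small
generic perturbation preserves them. (2) No arrow of $\mathcal T$ leaves a closed
set $U$. If $U$ is non-empty and proper, then at least one enters it.
\end{proof}

\begin{notation}
For a connected projective scheme $Y$, we denote by $\kappa_Y(L)$ the maximum,
over all generic $\theta$, of the number of connected components of
$\cM_\theta(L)$ isomorphic to $Y$.
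\end{notation}

\section{Admissible sets and rod configurations}\label{sec:adm}

\noindent The following is the analogue for the McKay quiver of the definition
in~\cite[Section~3]{CNV}.

\begin{definition}
A set $X$ of arrows is \emph{admissible} if, for every square, $X$ meets either
both sides or neither.
\end{definition}

The variables contained in a prime ideal above $I_L$ always form an admissible
set. We look for an admissible set $X$ such that $I_L$ is generated by $X$ along
a large open set.

\subsection{The squares of a doubled lattice}
Fix a lattice $\Lambda\subset\Z^3$ and an integer $m\ge0$. Put $B=\Z^3/\Lambda$
and $A=\Z^3/2\Lambda$. Let $L=L(\Lambda,m)$ be the kernel of the map
$\Z^{3+m}\to A$ which is the natural one on $\Z^3$ and sends the other $m$ basis
vectors to $-\one$. Thus $L(\Lambda,0)=2\Lambda$ and
$L(\Lambda,1)=(2\Lambda)^+$. In this section the index $i\in\{1,2,3\}$ is read
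modulo $3$.

Each vertex of $A$ is exactly one of
\[
P(p)=2p-\one,\quad U_i(p)=2p-e_i-e_{i-1},\quad V_i(p)=2p-e_{i-1},\quad Q(p)=2p
\qquad(p\in B).
\]
We name the arrows of the first three directions as follows. The direction is
given in brackets.
\[
\begin{array}{llcll}
a_i(p)\colon P(p)\to U_i(p)&[i+1]&\quad&
r_i(p)\colon V_i(p)\to U_i(p+e_i)&[i]\\
b_i(p)\colon U_i(p)\to V_i(p)&[i]&&
d_i(p)\colon V_i(p)\to Q(p)&[i-1]\\
c_i(p)\colon U_i(p)\to V_{i+1}(p)&[i-1]&&
k_i(p)\colon V_i(p)\to U_{i-1}(p+e_{i+1})&[i+1]\\
f_i(p)\colon U_i(p)\to P(p+e_{i+1})&[i+1]&&
g_i(p)\colon Q(p)\to V_i(p+e_{i-1})&[i-1]
\end{array}
\]
The arrows $b_i$ and $r_i$ form straight lines of direction $i$, which we call
\emph{rods}. The rods are pairwise disjoint, and they miss only the vertices
$P(p)$ and $Q(p)$. This arrangement is one of the classical cubic rod packings of
crystal chemistry~\cite{OA}. The squares in the first three directions give the
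following relations in the coordinate ring of $Z_L$:
\begin{align}
a_i(p)\,b_i(p)&=a_{i-1}(p)\,c_{i-1}(p),\label{R1}\\
b_i(p)\,d_i(p)&=c_i(p)\,d_{i+1}(p),\label{R2}\\
b_i(p)\,k_i(p)&=f_i(p)\,a_{i-1}(p+e_{i+1}),\label{R3}\\
c_i(p)\,r_{i+1}(p)&=f_i(p)\,a_{i+1}(p+e_{i+1}),\label{R4}\\
r_i(p)\,f_i(p+e_i)&=k_i(p)\,f_{i-1}(p+e_{i+1}),\label{R5}\\
r_i(p)\,c_i(p+e_i)&=d_i(p)\,g_{i+1}(p),\label{R6}\\
k_i(p)\,b_{i-1}(p+e_{i+1})&=d_i(p)\,g_{i-1}(p),\label{R7}\\
g_i(p)\,r_i(p+e_{i-1})&=g_{i+1}(p)\,k_{i+1}(p+e_i).\label{R8}
\end{align}
For $1\le j\le m$ we write $y_j(u)\colon u\to u-\one$ for the arrow of direction
$3+j$. These arrows satisfy
\begin{equation}\label{R9}
t_{u,i}\,y_j(u+e_i)=y_j(u)\,t_{u-\one,i}.
\end{equation}
We put $h_j(p)=y_j(P(p))$. This is an arrow from $P(p)$ to $Q(p-\one)$.

\begin{discussion}\label{dis:zigzag}
Three consecutive squares of type~\eqref{R5} close up: starting from $f_i(q)$ we
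pass through $f_{i-1}(q-e_i+e_{i+1})$ and $f_{i+1}(q+e_{i+1}-e_{i-1})$, and we
return to $f_i(q)$. Therefore
\[
f_i(q)\,(r_1r_2r_3-k_1k_2k_3)\in I_L,
\]
where the arrows $r$ and $k$ are taken at suitable points of $B$. This is a
zig-zag relation in the sense of \cite{MRR} and \cite[Section~4]{CNV}. The
squares~\eqref{R8} give a similar relation for $g_i(p)$. If all the arrows $r$
are invertible and, for one index $i$, all the arrows $k_i$ vanish at a point,
then these binomials are units near that point. The next construction arranges
this.
\end{discussion}

\subsection{The admissible set of a colouring}

\begin{definition}
A \emph{colouring} is a map $\gamma\colon B\to\{1,2,3\}$. A point $p\in B$ of
colour $i$ is a \emph{contact} if $p+e_{i+1}$ has colour $i-1$. Let
$\Gamma_\gamma$ consist of the following arrows:
\begin{itemize}
\item all $r_i(p)$, and the $b_i(p)$ with $i\ne\gamma(p)$;
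\item $a_i(p)$ and $d_i(p)$ for $i=\gamma(p)$;
\item $k_i(p)$, when $p$ is a contact and $i=\gamma(p)$;
\item all $h_j(p)$.
\end{itemize}
Let $X_\gamma$ be the set of all other arrows, and let $J_\gamma$ be the ideal
generated by $X_\gamma$.
\end{definition}

In words, at each $p$ we cut the rod of direction $\gamma(p)$, and we attach
$P(p)$ and $Q(p)$ to the two loose ends. In $\Gamma_\gamma$, no arrow enters
$P(p)$ or $V_{\gamma(p)}(p)$, and no arrow leaves $Q(p)$ or $U_{\gamma(p)}(p)$.
Every other vertex meets only the two arrows of its rod. So every directed path
of length two in $\Gamma_\gamma$ is straight, and $X_\gamma$ meets both sides of
every square. Hence $X_\gamma$ is admissible and $I_L\subset J_\gamma$. The
scheme $V(J_\gamma)\subset Z_L$ is the affine space with coordinates
$\Gamma_\gamma$.

Let $W_\gamma\subset V(J_\gamma)$ be the open subscheme on which all arrows $r$
and $b$ of $\Gamma_\gamma$ are non-zero and, for each $p$, at least one of
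$a_{\gamma(p)}(p)$ and $d_{\gamma(p)}(p)$ is non-zero.

\begin{proposition}\label{prop:open}
Assume either that $m=0$ and some colour is not the colour of any contact, or
that there are no contacts. Then $W_\gamma$ is an open subscheme of $Z_L$.
\end{proposition}

\begin{proof}
Let $(\mathcal O,\mathfrak m)$ be the local ring of $Z_L$ at a point of
$W_\gamma$. It is enough to show that every arrow of $X_\gamma$ is zero in
$\mathcal O$.

Let $F_i$, $G_i$ and $K_i$ be the ideals of $\mathcal O$ generated by all
$f_i(p)$, all $g_i(p)$ and all $k_i(p)$, respectively. By the hypothesis on the
contacts, some $K_i$ lies in $\mathfrak m$. The arrows $r$ are units, so
\eqref{R5} and \eqref{R8} give $F_i\subset K_iF_{i-1}$ and
$G_i\subset K_{i+1}G_{i+1}$. Applying these inclusions three times, we get
$F_i\subset\mathfrak mF_i$ and $G_i\subset\mathfrak mG_i$. By Nakayama's lemma
all $f_i(p)$ and $g_i(p)$ are zero, and then so are all $c_i(p)$, by~\eqref{R4}.
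Now \eqref{R1}, \eqref{R2}, \eqref{R3} and \eqref{R7} become
\[
a_i(p)b_i(p)=b_i(p)d_i(p)=b_i(p)k_i(p)=k_i(p)b_{i-1}(p+e_{i+1})=0 .
\]
If $i\ne\gamma(p)$, then $b_i(p)$ is a unit, so $a_i(p)=d_i(p)=k_i(p)=0$. If
$i=\gamma(p)$, then $a_i(p)$ or $d_i(p)$ is a unit, so $b_i(p)=0$. If moreover
$p$ is not a contact, then $b_{i-1}(p+e_{i+1})$ is a unit, so $k_i(p)=0$. This
finishes the case $m=0$.

Suppose that there are no contacts, fix $j$ and write $y=y_j$. We must show that
$y(u)=0$ when $u$ is of type $U$, $V$ or $Q$.

First, $U_i(p)-\one=V_{i-1}(q)$ with $q=p-e_i-e_{i-1}$. Relation~\eqref{R9} at
$U_i(p)$ in direction $i-1$ shows that $y(U_i(p))\,r_{i-1}(q)$ is a multiple of
$c_i(p)=0$. Hence $y(U_i(p))=0$.

Next, $V_i(p)-\one=U_{i+1}(q)$ with $q=p-e_{i-1}$. Relation~\eqref{R9} at
$U_i(p)$ in direction $i$, and at $V_i(p)$ in direction $i+1$, gives
\[
b_i(p)\,y(V_i(p))=0,\qquad y(V_i(p))\,b_{i+1}(q)=0 .
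\]
If neither $b_i(p)$ nor $b_{i+1}(q)$ were a unit, then $\gamma(p)=i$ and
$\gamma(q)=i+1$. Since $p=q+e_{i+2}$, the point $q$ would be a contact. Hence
$y(V_i(p))=0$.

Finally, $Q(p)-\one=P(p)$. Let $i=\gamma(p)$. Relation~\eqref{R9} at $V_i(p)$ in
direction $i-1$, and at $Q(p)$ in direction $i+1$, gives
$d_i(p)\,y(Q(p))=y(Q(p))\,a_i(p)=0$. Hence $y(Q(p))=0$.
\end{proof}

\subsection{Two projective components}

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item Let $\Lambda=\{p:p_1+p_2+2p_3\equiv0\bmod3\}$. For some generic $\theta$,
the scheme $\cM_\theta(2\Lambda)$ has an isolated reduced point.
\item Let $\Lambda=\{p:p_1+p_2+p_3\equiv0\bmod5\}$ and $m\ge1$. For some generic
$\theta$, the scheme $\cM_\theta(L(\Lambda,m))$ has a connected component which
is a $\PP^m$-bundle over $(\PP^{m-1})^4$.
\end{enumerate}
\end{theorem}

The group in (1) has order $24$. It is generated by the diagonal sign matrices
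and $\frac13(1,1,2)$. For $m=1$, the group in (2) is a subgroup of order $40$ of
$\SL_4(\C)$ and the component is $\PP^1$.

\begin{proof}
(1) Here $B=\Z/3$, with $e_1=e_2=1$ and $e_3=2$. Put $\gamma(0)=1$, $\gamma(1)=3$
and $\gamma(2)=2$. The contacts are $0$ and $1$, so no contact has colour $2$.
There is one rod in each direction. It has six vertices and is cut once, so it
becomes a path. The contact arrows $V_1(0)\to U_3(1)$ and $V_3(1)\to U_2(2)$ join
the three paths, and the six vertices $P(p)$, $Q(p)$ are attached as leaves. Thus
$\Gamma_\gamma$ is a spanning tree.

Let $W\subset W_\gamma$ be the subscheme on which all $23$ arrows of
$\Gamma_\gamma$ are non-zero. It is a single reduced $T_L$-orbit. It is open in
$Z_L$ by Proposition~\ref{prop:open}, and it is stable for some generic $\theta$
by Lemma~\ref{lem:stable}. So $W/T_L$ is an isolated reduced point.

(2) Here $B=\Z/5$, with $e_1=e_2=e_3=1$ and $\one=3$. Give the points $0,1,2,3,4$
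the colours $1,1,2,2,3$. There are no contacts. The three rods are cut into five
paths. For $i=\gamma(p)$, the path that starts at $V_i(p)$ ends at
$U_i(\sigma(p))$, where $\sigma(p)$ is the next point of colour $i$. Thus
$\sigma=(0\,1)(2\,3)$. Let us regard the $m$ parallel arrows $h_j(p)$ as one edge
$h(p)$. Then $\Gamma_\gamma$ is the union of the walks
\[
Q(p)\xleftarrow{\ d\ }V_i(p)\to\cdots\to U_i(\sigma(p))\xleftarrow{\ a\ }
P(\sigma(p))\xrightarrow{\ h\ }Q(\sigma(p)-3).
\]
The permutation $p\mapsto\sigma(p)-3$ is the $5$-cycle $(0\,3\,4\,1\,2)$. Hence
$\Gamma_\gamma$ is a single cycle through all $40$ vertices. Its forward edges
are of type $r$, $b$ or $h$, and its backward edges are of type $a$ or $d$.

Let $W\subset V(J_\gamma)$ be defined by the following conditions: the $34$
arrows of type $r,b,a,d$ other than $d_1(0)$ are non-zero, $h(p)\neq0$ in $\C^m$
for $p\ne0$, and $(h(0),d_1(0))\ne0$ in $\C^{m+1}$. Then $W\subset W_\gamma$, so
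$W$ is open in $Z_L$ by Proposition~\ref{prop:open}. The sum of $\partial\alpha$
over the forward edges equals the sum over the backward edges. So, if $\sum'$
runs over edges other than $h(0)$ and $d_1(0)$, we may define
\[
\theta=\partial h(0)+2{\sum}'\partial\alpha
=\partial d_1(0)+{\sum_{\text{forward}}}'\partial\alpha
+3{\sum_{\text{backward}}}'\partial\alpha .
\]
By Lemma~\ref{lem:stable}(2), the first expression shows that the points of $W$
with $h(0)\ne0$ are stable, and the second does the same for those with
$d_1(0)\neq0$. By Lemma~\ref{lem:stable}(1) we can make $\theta$ generic.

We use $T_L$ to set the $34$ arrows equal to $1$. What remains is a torus with
coordinates $\xi_0,\dots,\xi_4$, which multiplies $h(p)$ by $\xi_p$ and $d_1(0)$
by $\xi_0\cdots\xi_4$. Therefore $W/T_L$ is a $\PP^m$-bundle over
$(\PP^{m-1})^4$. Being open, connected and projective, it is a connected
component.
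\end{proof}

\begin{notation}
We denote by $Y_3$ the reduced point. For $n\ge4$ we denote by $Y_n$ the
component found in Theorem~\ref{thm:examples}(2) for $m=n-3$. In particular
$Y_4=\PP^1$.
\end{notation}

\section{Connected components for general abelian groups}\label{sec:general}

\subsection{Rounding down a lattice}

\begin{definition}\label{def:round}
Let $L\subset\Z^n$ be a lattice and let $\varphi(u)=\sum_j\alpha_ju_j$ be a
linear form with
\[
\varphi(L)\subset\Z,\qquad \alpha_j\ge0\ \text{ for all }j,\qquad
\textstyle\sum_j\alpha_j\le1 .
\]
Suppose that $\alpha_i>0$. Let $L'$ be the lattice obtained by replacing the
$i$-th coordinate of each $l\in L$ by $\varphi(l)$. We say that $L$ \emph{rounds
down} to $L'$, and we write $L\to L'$.
\end{definition}

\begin{remark}\label{rem:plus}
If $L\to L'$, then $L^+\to(L')^+$. Indeed, we can use the form
$\varphi+(1-\sum_j\alpha_j)u_{n+1}$, which takes the value $1$ on $\one$.
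\end{remark}

The map $\pi$ in the next proof is the round-down function
of~\cite{Ked,Jung1,Jung2}.

\begin{proposition}\label{prop:lift}
Let $L\to L'$. For every generic $\theta'$ there is a generic $\theta$ such that
$\cM_{\theta'}(L')$ is isomorphic to an open subscheme of $\cM_\theta(L)$. In
particular, $\kappa_Y(L)\ge\kappa_Y(L')$ for every $Y$.
\end{proposition}

\begin{proof}
We may assume that $i=1$ in Definition~\ref{def:round}. Define
\[
\pi\colon\Z^n\to\Z^n,\qquad\pi(u)=(\lfloor\varphi(u)\rfloor,u_2,\dots,u_n).
\]
This map preserves the componentwise order. It is surjective because
$0<\alpha_1\le1$, and its fibres are finite intervals in direction $1$. For
$l\in L$ we have $\pi(u+l)=\pi(u)+\pi(l)$, and $\pi$ maps $L$ isomorphically onto
$L'$. So $\pi$ induces a map $A\to A'=\Z^n/L'$ whose fibres are copies of those
of $\pi$. An arrow between consecutive points of a fibre is called a \emph{fibre
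arrow}. Let $Z^1\subset Z_L$ be the closed subscheme on which all fibre arrows
equal $1$.

\emph{Step 1: $Z^1\cong Z_{L'}$.} We work with points over an arbitrary
$\C$-algebra, and we view them as periodic functions on the arrows of $\Z^n$. For
such a point $t$ and for $u\le u'$, let $t(u,u')$ be the product of the arrows
along an increasing path from $u$ to $u'$. The squares make it independent of the
path. A point $t'$ of $Z_{L'}$ gives a point $\pi^*t'$ of $Z^1$, by
$(\pi^*t')_{u,i}=t'(\pi(u),\pi(u+e_i))$.

Conversely, let $t$ be a point of $Z^1$. The value $t(u,u')$ does not change if
we move $u$ to the first point of its fibre and $u'$ to the last point of its
fibre. So it depends only on $v=\pi(u)$ and $v'=\pi(u')$, and we denote it by
$[v,v']$. Let $s(v)$ be the first point of $\pi^{-1}(v)$. Since
$\varphi(s(v))<v_1+\alpha_1$ and $\sum_j\alpha_j\le1$, we have
\[
\pi(s(v)+e_i)=v+e_i,\qquad\pi(s(v)+e_i+e_j)=v+e_i+e_j\qquad
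\text{for distinct }i,j\ge2 .
\]
Hence, for any $i\ne j$, there is an increasing chain lying over $v$, $v+e_i$,
$v+e_i+e_j$, namely
\[
\begin{array}{ll}
s(v)\le s(v)+e_i\le s(v)+e_i+e_j&\text{if }i,j\ge2,\\
s(v)\le s(v+e_1)\le s(v+e_1)+e_j&\text{if }i=1,\\
s(v)\le s(v)+e_i\le s(v+e_i+e_1)&\text{if }j=1 .
\end{array}
\]
Put $t'_{v,i}=[v,v+e_i]$. The chains show that both sides of the square at $v$ in
directions $i,j$ equal $[v,v+e_i+e_j]$. So $t'$ is a point of $Z_{L'}$. The
difference $\pi(u+e_i)-\pi(u)$ is $0$ or $e_1$ if $i=1$, and it is $e_i$ or
$e_i+e_1$ if $i\geq2$. It follows that $t=\pi^*t'$. Finally, each arrow of $A'$
is the image of an arrow of $A$, so $t'$ is determined by $\pi^*t'$.

\emph{Step 2: the quotients.} Let $Z^\circ\subset Z_L$ be the open subscheme on
which all fibre arrows are non-zero. We have $T_L=T''\times T_{L'}$, where
$T_{L'}$ consists of the functions constant on fibres and $T''$ of those equal to
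$1$ at the first point of each fibre. The fibres are disjoint paths, so the
action gives an isomorphism $T''\times Z^1\cong Z^\circ$. Hence, if $W'$ is the
$\theta'$-stable locus of $Z_{L'}$, then $W=T_L\cdot\pi^*W'$ is open in $Z_L$ and
$W/T_L\cong\cM_{\theta'}(L')$.

\emph{Step 3: stability.} Let $\eta\colon A\to\Q$ be any function whose sum over
the fibre of each $v\in A'$ is $\theta'(v)$. Let $\omega=\sum\partial\alpha$,
where $\alpha$ runs over the fibre arrows, and put
\[
\theta=\eta+C\omega\qquad\text{with}\qquad C>\textstyle\sum_{u\in A}|\eta(u)| .
\]
Let $U$ be a non-empty proper closed set for $\pi^*t'$, where $t'\in W'$. Then
$U$ meets each fibre in a final segment, and $\omega(U)$ is the number of fibres
that $U$ meets but does not contain. If $\omega(U)\geq1$, then $\theta(U)>0$.
Otherwise $U=\pi^{-1}(U')$, where $U'$ is a non-empty proper closed set for $t'$,
and $\theta(U)=\theta'(U')>0$. So all points of $W$ are $\theta$-stable, and
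Lemma~\ref{lem:stable}(1) completes the proof of the first assertion. The second
follows because a connected projective open subscheme is a connected component.
\end{proof}

Two roundings can sometimes be used with the same parameter.

\begin{lemma}\label{lem:double}
Suppose that $l_1+l_2$ is even for all $l\in L$, and that $e_1-e_2$ generates the
subgroup $A^0=\{u:u_1+u_2\text{ is even}\}$ of $A$. Let $L_1$ and $L_2$ be the
roundings of $L$ by $\varphi=(u_1+u_2)/2$ in the first and in the second
coordinate. Then $\kappa_Y(L)\ge\kappa_Y(L_1)+\kappa_Y(L_2)$ for every $Y$.
\end{lemma}

\begin{proof}
For $i=1,2$, choose a generic $\theta_i$ that attains $\kappa_Y(L_i)$. The fibres
of the $i$-th rounding are the pairs $\{u,u+e_i\}$ with $u\in A^0$. By the
hypothesis on $e_1-e_2$, the fibres of the two roundings are the alternate edges
of a single even cycle through all of $A$. On an even cycle, a function with
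prescribed sums along the edges exists as soon as the two classes of alternate
edges have the same total. Here both totals are zero. So one function $\eta$ has
fibre sums $\theta_1$ for the first rounding and $\theta_2$ for the second. The
function $\omega$ is also the same for both, since it is $-1$ on $A^0$ and $1$
elsewhere. By Step 3 above and Lemma~\ref{lem:stable}(1), a single
$\cM_\theta(L)$ contains both $\cM_{\theta_1}(L_1)$ and $\cM_{\theta_2}(L_2)$ as
open subschemes.

It remains to see that no projective connected component lies in both. On their
intersection, $\prod_{u\in A^0}t_{u,1}/t_{u,2}$ is a well-defined invertible
function. The group $\C^*$ acts on $\cM_\theta(L)$ by rescaling all arrows of
direction $1$. It preserves each connected component, and it multiplies this
function by a non-trivial character. So a component lying in the intersection has
a non-constant regular function and is not projective.
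\end{proof}

\subsection{Lattices without short vectors}
Let $N=\{v\in\Q^n:v\cdot l\in\Z\text{ for all }l\in L\}$ be the dual of $L$. A
\emph{frame} is an $n$-tuple $v=(v_1,\dots,v_n)$ of linearly independent vectors
of $N$. It defines the lattice
\[
L(v)=\{(v_1\cdot l,\dots,v_n\cdot l):l\in L\}\subset\Z^n,
\]
whose dual is $N$ written in the basis $v$. The frame $(e_1,\dots,e_n)$ gives $L$
itself. A \emph{move} replaces $v_i$ by a vector $\sum_j\alpha_jv_j\in N$, where
$\alpha_j\ge0$, $\alpha_i>0$ and $\sum_j\alpha_j\le1$. Under a move, $L(v)$
rounds down to the lattice of the new frame.

\begin{example}\label{ex:78}
Let $G_L=\frac1{78}(1,35,55)$, so that $N=\Z^3+\Z g$ with
$g=\frac1{78}(1,35,55)$. Put
\[
v_3=\tfrac1{13}(3,1,9),\qquad v_2=\tfrac23e_2+\tfrac13v_3=\tfrac1{13}(1,9,3),
\qquad v_1=\tfrac23e_1+\tfrac13v_2=\tfrac1{13}(9,3,1).
\]
Modulo $\Z^3$, the vectors $v_1/2$, $v_2/2$, $v_3/2$ and $(v_1+v_2+2v_3)/6$ equal
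$27g$, $3g$, $9g$ and $16g$, so they lie in $N$. Hence three moves lead to the
frame $v$. Its index in $N$ is $78\det(v)=78\cdot\frac4{13}=24$, so these four
vectors generate $N$. This means that $L(v)$ is the lattice of
Theorem~\ref{thm:examples}(1). By Proposition~\ref{prop:lift}, some
$\cM_\theta(L)$ has an isolated reduced point.
\end{example}

We now show that such a sequence of moves exists whenever $\lambda(L)$ is large.
We use the transference theorem of Banaszczyk~\cite{Ban}: every point of $\R^n$
lies within Euclidean distance $n/(2\lambda(L))$ of $N$.

\begin{proposition}\label{prop:reach}
For every lattice $L_0\subset\Z^n$ there is a constant $c$ such that each lattice
$L\subset\Z^n$ with $\lambda(L)>c$ admits a chain $L\to\cdots\to L_0$.
\end{proposition}

\begin{proof}
By the Hermite normal form, $L_0$ is spanned by the columns of a lower triangular
integer matrix $(m_{ij})$ with non-negative entries and positive diagonal. Let
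$K$ be its largest row sum, and put
\[
K_i=(2n)^{n-i}K,\qquad c=3n^2\,4^{n-1}K_1,\qquad
\mu_i=4^{i-1}\frac{n}{2\lambda(L)} .
\]

We first construct lattices $N_i$ of full rank in
$E_i=\R e_i+\dots+\R e_n$, such that every point of $E_i$ lies within distance
$\mu_i$ of $N_i$ in the maximum norm. We start with $N_1=N$. Given $N_i$, choose
a point of it whose coordinates $i,\dots,n$ all lie in $[\mu_i,3\mu_i]$, and let
$p_i$ be the primitive vector of $N_i$ on the same ray. These coordinates of
$p_i$ lie in $(0,3\mu_i]$, and their ratios are at most $3$. So the projection
$E_i\to E_{i+1}$ along $p_i$ has norm at most $4$, and we take $N_{i+1}$ to be
the image of $N_i$.

Lift each $p_i$ to a vector $w_i\in N$. Since each $p_i$ is primitive,
$w_1,\dots,w_n$ is a basis of $N$. The kernel of the composite projection
$\R^n\to E_i$ is spanned by $w_1,\dots,w_{i-1}$, so we can choose the lifts with
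\[
w_i=p_i+\sum_{j<i}\beta_{ij}w_j,\qquad0\le\beta_{ij}<1 .
\]

Starting from $(e_1,\dots,e_n)$, for $i=1,\dots,n$ in turn we replace $e_i$ by
\[
K_iw_i=K_ip_i+\sum_{j<i}\frac{K_i\beta_{ij}}{K_j}\,(K_jw_j).
\]
This is a move. Indeed, the coefficients of $e_i,\dots,e_n$ are positive, with
sum at most $3n\mu_nK_1\le\frac12$. The other coefficients are non-negative, with
sum at most $\frac{n}{2n}=\frac12$. Next, for $i=n,\dots,1$ in turn we replace
$K_iw_i$ by
\[
v_i=\sum_{j\le i}m_{ij}w_j=\sum_{j\le i}\frac{m_{ij}}{K_j}\,(K_jw_j).
\]
This is a move because $K_j\ge K$. Since $w$ is a basis of $N$, the vectors
$(w_j\cdot l)_j$ with $l\in L$ fill $\Z^n$. Hence $L(v)=L_0$.
\end{proof}

\begin{corollary}\label{cor:universal}
Given $L_0\subset\Z^n$, there is a constant $c$ with the following property. If
$L\subset\Z^n$ and $\lambda(L)>c$, then every moduli space $\cM_{\theta_0}(L_0)$
is an open subscheme of some $\cM_\theta(L)$, and every $\cM_{\theta_0}(L_0^+)$
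is an open subscheme of some $\cM_\theta(L^+)$. Here all parameters are generic.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:reach} and~\ref{prop:lift} with
Remark~\ref{rem:plus}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For all $n\ge3$ and $\nu\ge1$ there is a constant $c$ such that the following
holds for every lattice $L\subset\Z^n$ with $\lambda(L)>c$.
\begin{enumerate}
\item For some generic $\theta$, the moduli space of $\theta$-stable
constellations of $G_L\subset\GL_n(\C)$ has at least $\nu$ connected components
isomorphic to $Y_n$. If $n=3$, they are isolated reduced points.
\item If $n=3$, then for some generic $\theta$ the moduli space of
$\theta$-stable constellations of $G_{L^+}\subset\SL_4(\C)$ has at least $\nu$
connected components isomorphic to $\PP^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Corollary~\ref{cor:universal}, it is enough to find, for each $\nu$, one
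lattice $L\subset\Z^n$ with $\kappa_{Y_n}(L)\ge\nu$. For $\nu=1$ this is
Theorem~\ref{thm:examples}. Suppose that the statement holds for $\nu$ with
constant $c\ge1$. We prove it for $2\nu$. Choose an integer $D>3c$ and a prime
$r>D^n$, and let
\[
L=\{l\in\Z^n:\ l_1+l_2\equiv0\bmod2,\quad
l_1+Dl_2+\dots+D^{n-1}l_n\equiv0\bmod r\}.
\]
If $l\ne0$ and all $|l_i|<D$, then $\sum_iD^{i-1}l_i$ is non-zero and has
absolute value less than $r$. Hence $\lambda(L)\ge D$. We have
$A=\Z/2\times\Z/r$, and $e_1-e_2=(0,1-D)$ generates $A^0=\Z/r$. So
Lemma~\ref{lem:double} applies. A vector $l'\in L_1$ comes from the vector
$(2l'_1-l'_2,l'_2,\dots,l'_n)\in L$, whose length is at most $3|l'|$. Thus
$\lambda(L_1)\ge D/3>c$, and in the same way $\lambda(L_2)>c$. Therefore
$\kappa_{Y_n}(L)\ge\kappa_{Y_n}(L_1)+\kappa_{Y_n}(L_2)\ge2\nu$.

(2) We argue in the same way with $\kappa_{\PP^1}(L^+)$, using the second half of
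Corollary~\ref{cor:universal}. The case $\nu=1$ is Theorem~\ref{thm:examples}(2)
with $m=1$. For the lattice $L\subset\Z^3$ above, $L^+$ satisfies the hypotheses
of Lemma~\ref{lem:double}, because $\Z^4/L^+=\Z^3/L$ and the first two
coordinates of $\one$ have even sum. Its two roundings are $L_1^+$ and $L_2^+$.
\end{proof}

\begin{corollary}
Fix $\nu$. For all but $O(r)$ of the $r^2$ pairs $(a,b)\in(\Z/r)^2$, the group
$\frac1r(1,a,b)$ has a moduli space $\cM_\theta$ with at least $\nu$ isolated
reduced points, and the group $\frac1r(1,a,b,-1-a-b)$ has one with at least $\nu$
connected components isomorphic to $\PP^1$.
\end{corollary}

\begin{proof}
Here $L=\{l:l_1+al_2+bl_3\equiv0\bmod r\}$. Let $r>c$, and let $l\ne0$ have
length at most $c$. If $l_2=l_3=0$, then $l\notin L$. Otherwise $l\in L$ for at
most $cr$ pairs $(a,b)$. The number of such vectors $l$ does not depend on $r$.
\end{proof}

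\begin{corollary}
The moduli spaces $\cM_\theta$ are connected for all generic $\theta$ and all
small finite $G\subset\GL_n(\C)$ if and only if $n\le2$. They are connected for
all generic $\theta$ and all finite $G\subset\SL_n(\C)$ if and only if $n\le3$.
\end{corollary}

\begin{proof}
Connectedness in the stated ranges is trivial for $n=1$, and otherwise it is
proved in \cite{Ishii} and \cite{BKR,CI}. It fails for the small subgroup of
$\GL_3(\C)$ in Example~\ref{ex:78}, and for the subgroup of $\SL_4(\C)$ in
Theorem~\ref{thm:examples}(2). Now add a coordinate on which the group acts
trivially. This adds a loop at each vertex of the quiver. The non-zero arrows of
a stable point form a connected graph, so the new squares say exactly that all
the loops are equal. Hence $\cM_\theta$ is replaced by $\cM_\theta\times\C$,
which is again disconnected.
\end{proof}

\section{Remarks and open questions}\label{sec:questions}

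\noindent Corollary~\ref{cor:universal} is not specific to connectedness. Any
singularity that occurs on a moduli space of one abelian subgroup of $\GL_n(\C)$
occurs for all abelian subgroups without short invariants. We close with some
problems that our results leave open.

\begin{itemize}
\item[(a)] Our constellations have many generators, so they are not structure
sheaves of subschemes, and our parameters lie outside the chamber of the
$G$-Hilbert scheme. Is $G$-$\operatorname{Hilb}(\C^4)$ connected for every finite
$G\subset\SL_4(\C)$?

\item[(b)] Some hypothesis on short vectors is necessary, since $\one\in L$ for
the subgroups of $\SL_3(\C)$. Which lattices $L\subset\Z^3$ have only connected
moduli spaces? The terminal singularities $\frac1r(1,-1,a)$ studied
in~\cite{Ked,Jung1} have $(1,1,0)\in L$, and Theorem~\ref{thm:main} does not
cover them.

\item[(c)] Does the analogue of Theorem~\ref{thm:main}(2) hold in $\SL_n(\C)$ for
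every $n\geq5$? By Corollary~\ref{cor:universal} and Lemma~\ref{lem:double}, one
abelian group with one projective component in each dimension would suffice.

\item[(d)] The admissible sets $X_\gamma$ meet every square, so their ideals are
generated by variables. In~\cite{CNV} a general admissible set leaves a residual
binomial ideal. Which schemes arise in this way as projective connected
components of $\cM_\theta$ in dimension three? In particular, can such a
component be non-reduced?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in
the geometry of numbers}, Math. Ann. 296 (1993).
\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as
an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem{CR} Y.~Cid-Ruiz, \emph{Disconnected multigraded Hilbert schemes on
$\PP^2\times\PP^1$}, arXiv:2608.07704.
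\bibitem{CNV} C.~Cisto, F.~Navarra, D.~Veer, \emph{Polyocollection ideals and
primary decomposition of polyomino ideals}, arXiv:2302.08337.
\bibitem{CI} A.~Craw, A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of
derived categories by variation of GIT quotient}, Duke Math. J. 124 (2004).
\bibitem{CMT1} A.~Craw, D.~Maclagan, R.~R.~Thomas, \emph{Moduli of McKay quiver
representations I: the coherent component}, Proc. London Math. Soc. 95 (2007).
\bibitem{CMT2} A.~Craw, D.~Maclagan, R.~R.~Thomas, \emph{Moduli of McKay quiver
representations II: Gr\"obner basis techniques}, J. Algebra 316 (2007).
\bibitem{HH} J.~Herzog, T.~Hibi, \emph{Ideals generated by adjacent $2$-minors},
J. Commut. Algebra 4 (2012).
\bibitem{Ishii} A.~Ishii, \emph{$G$-constellations and the maximal resolution of
a quotient surface singularity}, Hiroshima Math. J. 50 (2020).
\bibitem{Jung1} S.-J.~Jung, \emph{Terminal quotient singularities in dimension
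three via variation of GIT}, J. Algebra 468 (2016).
\bibitem{Jung2} S.-J.~Jung, \emph{On the Craw--Ishii conjecture}, J. Pure Appl.
Algebra 222 (2018).
\bibitem{Ked} O.~K\k{e}dzierski, \emph{Danilov's resolution and representations
of the McKay quiver}, Tohoku Math. J. 66 (2014).
\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford 45 (1994).
\bibitem{MRR} C.~Mascia, G.~Rinaldo, F.~Romeo, \emph{Primality of multiply
connected polyominoes}, Illinois J. Math. 64 (2020).
\bibitem{OA} M.~O'Keeffe, S.~Andersson, \emph{Rod packings and crystal
chemistry}, Acta Cryst. A33 (1977).
\bibitem{Santos} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math.
Ann. 332 (2005).
\end{thebibliography}

\end{document}
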